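# A short proof of the limit theorem for the Wilcoxon change-point estimator under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betken found the rate of convergence and the limit law of the Wilcoxon estimator of a change point in a long-range dependent sequence. We give a short proof of both results that uses no limit theorem for empirical processes or U-statistics. Both follow from one inequality, which says that the Wilcoxon process is a tent function plus an ordinary partial sum, up to an error proportional to the distance from the change point. The proof also gives a finite-sample tail bound and corrects a constant in the original statement.

## 1. Setting and results

The assumptions are those of Betken [3]. Let $(\xi_j)_{j\in\mathbb Z}$ be a stationary standard Gaussian sequence with covariances $\rho(k)\sim k^{-D}L(k)$, where $L>0$ is slowly varying. Let $Y_j=G(\xi_j)$, with $G$ measurable, have a continuous distribution function $F$. Write $(\xi,Y)=(\xi_0,Y_0)$. With $H_q$ the Hermite polynomials, put
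$$J_q(x)=E\big[1_{\{Y\le x\}}H_q(\xi)\big],\qquad r=\min\{q\ge1: J_q\not\equiv0\},$$
and assume $0<D<1/r$. Set $H=1-rD/2\in(\frac12,1)$ and
$$g(x)=x^{rD/2}L(x)^{-r/2},\qquad d_x=\frac{c_r\,x}{g(x)},\qquad c_r^2=\frac{2\,r!}{(1-rD)(2-rD)}.$$
Let $g^-$ be an asymptotic inverse of $g$.

We observe $X_j=\mu+Y_j+h1_{\{j>k_0\}}$ for $1\le j\le n$, where $1\le k_0<n$. The Wilcoxon process is
$$W_k=\sum_{i=1}^k\sum_{j=k+1}^n\Big(1_{\{X_i\le X_j\}}-\frac12\Big),\qquad 0\le k\le n.$$
The estimator $\hat k$ is the smallest maximizer of $|W_k|$ over $1\le k<n$.

We take $h>0$. For $h<0$, replacing the data by their negatives gives both theorems below with $|h|$ in place of $h$. Put
$$t=\frac{k_0}{n},\qquad \Delta=E[F(Y+h)-F(Y)],\qquad 
T_t(s)=\begin{cases}ts,&s\ge0,\\(1-t)|s|,&s<0.\end{cases}$$

**Theorem 1 (rate).** *There is a constant $C$, depending only on $\rho$, $L$ and $r$, such that for all $n,k_0,h$ and all integers $K\ge1$,*
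$$P\big(|\hat k-k_0|\ge K\big)\le C\left(\frac{d_K}{t(1-t)\,\Delta\,K}\right)^2.$$
*In particular, let $k_0=\lfloor n\tau\rfloor$ with $0<\tau<1$. If $h$ is fixed, then $\hat k-k_0=O_P(1)$. If $h=h_n\to0$ and $F$ has a square-integrable density, then $\hat k-k_0=O_P(g^-(1/h))$.*

Let $B$ be standard two-sided fractional Brownian motion. This is the continuous centred Gaussian process on $\mathbb R$ with $B(0)=0$ and $E(B(s)-B(s'))^2=|s-s'|^{2H}$.

**Theorem 2 (limit law).** *Let $r=1$ and $k_0=\lfloor n\tau\rfloor$ with $0<\tau<1$. Let $F$ have a square-integrable density $f$, for example a bounded one. Suppose $h=h_n\to0$ and $d_n/n=o(h)$. Let $m=m_n\to\infty$ satisfy $mh/d_m\to\kappa\in(0,\infty)$. Put*
$$\alpha=\int J_1\,dF,\qquad\beta=\int f^2\,dx,\qquad Z(s)=\alpha B(s)-\kappa\beta\,T_\tau(s).$$
*Then for every $M>0$,*
$$Q_n(s):=\frac{W^2_{k_0+\lfloor ms\rfloor}-W^2_{k_0}}{n^3h\,d_m}\ \Longrightarrow\ 2\tau(1-\tau)\beta\,Z(s)\quad\text{in }D[-M,M].$$
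*Moreover, $Z$ almost surely has a unique maximizer $\hat s$ on $\mathbb R$, and $(\hat k-k_0)/m\Rightarrow\hat s$.*

These statements contain Theorems 1 and 2 of [3], where the drift $-\beta T_\tau(s)$ is written $h(s;\tau)$. Two points in Theorem 2 of the arXiv version need care.

1. **The scale.** The proof in [3] uses $d_m/m\sim h$. This is our case $\kappa=1$, and it gives the drift printed there. The printed definition $m=g^-(1/h)$, however, gives $d_m/m\sim c_1h$ with $c_1>1$. For that choice of $m$ we have $\kappa=1/c_1$, and the printed drift must be divided by $c_1$.

2. **The two halves of the noise.** The noise is printed as $\operatorname{sign}(s)B_H(s)$, and the two half-lines are treated separately. The formula is correct with $B_H(s)=\operatorname{sign}(s)B(s)$, each half of which is a fractional Brownian motion. If $\alpha\ne0$, it is not correct with $B_H=B$, since that reverses the sign of the covariance between the two halves.

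Weak limits are unique, so Theorem 2 shows that both adjustments are forced.

## 2. Previous work and what is new

Horváth and Kokoszka [11] obtained the analogous limit law for CUSUM estimators with Gaussian long-memory noise. Ben Hariz, Wylie and Zhang [2] proved the $O_P(1)$ rate under a fixed change for a broad class of nonparametric estimators. For shrinking changes, their bound for uncountable function classes loses a bracketing-number factor, and they give no limit law. Gerstenberger [10] proved the rate for the Wilcoxon estimator under short-range dependence. Betken and Wendler [4] treat general rank tests under long memory.

The only earlier proof of the limit law that I know is Betken's. It rests on the two-parameter empirical-process limit theorem of Dehling and Taqqu [8], an almost sure representation of that theorem, and the limit theorem for the Wilcoxon process in [7]. It also needs three auxiliary lemmas, and it uses separate decompositions into empirical integrals for the rate and for the limit law.

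The present proof uses none of these. It makes two simplifications.

- It approximates the *increments* of $W_k$, which are centred ranks. This gives one inequality (Lemma 4), valid at every distance from $k_0$. That inequality yields the rate, controls the sign of $W_k$, and identifies the limit.
- The empirical distribution function then enters only through an upper bound on its Kolmogorov distance from $F$. We prove this bound in a few lines from the Erdős–Turán and Bessel inequalities.

The finite-sample bound in Theorem 1 and the extension in Section 7 go beyond [3].

Several ingredients are classical. The rank form of $W_k$ is standard; see [16]. Dyadic maximal inequalities of the kind used in Lemma 3(a) appear in [15], and maximal inequalities are used to locate change points in [1, 2]. The order of magnitude in Lemma 3(b) is known from [8], and Lemma 3(c) goes back to Taqqu [18]. We prove all of them here.

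### Standard facts used

Below, $\|\cdot\|$ is the $L^2(P)$ norm, and $C$ denotes constants depending only on $\rho$, $L$ and $r$.

**Regular variation** [6, §1.5]. We have $d_{\lambda x}/d_x\to\lambda^H$ locally uniformly in $\lambda>0$. Fix $\frac12<\gamma_1<H<\gamma_2<1$. The theorems of Potter and Karamata give
$$C^{-1}(l/k)^{\gamma_1}\le d_l/d_k\le C(l/k)^{\gamma_2}\qquad\text{for integers }1\le k\le l,\tag{1}$$
$$\sum_{i,j=1}^l|\rho(i-j)|^q\sim\frac{2\,l^{2-qD}L(l)^q}{(1-qD)(2-qD)}\qquad\text{for real }0<q<1/D.\tag{2}$$

**Hermite covariances.** $E[H_p(\xi_i)H_q(\xi_j)]=1_{\{p=q\}}\,q!\,\rho(i-j)^q$.

**The Erdős–Turán inequality** [13, Ch. 2, Thm. 2.5]. For any numbers $U_1,\dots,U_l\in[0,1)$ and any interval $I\subset[0,1)$,
$$\big|\#\{j:U_j\in I\}-l|I|\big|\le C+C\sum_{q=1}^l\frac1q\Big|\sum_{j=1}^l e^{2\pi\mathrm iqU_j}\Big|.$$

**Kolmogorov's criterion** [5, Thm. 12.3]. Continuous processes $\zeta_n$ on $[-M,M]$ with $\zeta_n(0)=0$ are tight if $\|\zeta_n(s)-\zeta_n(s')\|\le c|s-s'|^\gamma$ for fixed $c$ and $\gamma>\frac12$.

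**Uniqueness of Gaussian maxima** ([14]; [12, Lemma 2.6]). A continuous Gaussian process on $\mathbb R$ whose increments between distinct points have nonzero variance almost surely has at most one maximizer.

## 3. Partial sums

For a bounded Borel function $u:\mathbb R\to\mathbb C$, define the two-sided centred partial sums by
$$S_0(u)=0,\qquad S_l(u)-S_{l-1}(u)=u(Y_l)-Eu(Y)\quad(l\in\mathbb Z).$$
Define $\Xi_l$ in the same way, with increments $H_r(\xi_l)/r!$. Write $\|u\|=\|u(Y)\|$ and $a(u)=E[u(Y)H_r(\xi)]$.

For $1\le q<r$, the signed measure $A\mapsto E[1_A(Y)H_q(\xi)]$ vanishes, because its distribution function is $J_q\equiv 0$. Hence $u(Y)-Eu(Y)$ equals $a(u)H_r(\xi)/r!$ plus a remainder containing only Hermite orders above $r$.

If $w(\xi)$ contains only orders at least $q$, then $|Ew(\xi_i)\overline{w(\xi_j)}|\le|\rho(i-j)|^q\|w(\xi)\|^2$. Apply (2) with $q=r$, and for the remainder with a fixed $q\in(r,r+1)$ such that $qD<1$. For some $\delta>0$ and all $l\ge1$ we get
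$$\|\Xi_l\|\le Cd_l,\qquad\|S_l(u)\|\le C\|u\|d_l,\qquad\|S_l(u)-a(u)\Xi_l\|\le C\|u\|\,l^{-\delta}d_l.\tag{3}$$
By stationarity, the same bounds hold for all increments of length $l$.

**Lemma 3.**

(a) *For every integer $K\ge1$,*
$$\Big\|\sup_{l\in\mathbb Z}\frac{|S_l(u)|}{|l|\vee K}\Big\|\le C\|u\|\frac{d_K}{K}.$$

(b) *The variable $A_l=\sup_x\big|\#\{1\le j\le l:Y_j\le x\}-lF(x)\big|$ satisfies $\|A_l\|\le Cd_l$.*

(c) *If $r=1$ and $u$ is real, then $S_{\lfloor ms\rfloor}(u)/d_m\Rightarrow a(u)B(s)$ in $D[-M,M]$ as $m\to\infty$.*

*Proof.* (a) By time reversal it suffices to treat $l\ge0$. Let $M_j=\max_{0\le l\le2^j}|S_l|$ and $M_j'=\max_{0\le l\le 2^j}|S_{2^j+l}-S_{2^j}|$. These have the same law, and $M_{j+1}\le\max(M_j,M_j')+|S_{2^j}|$. Therefore
$$\|M_{j+1}\|\le\sqrt2\,\|M_j\|+C\|u\|d_{2^j}.$$
Iterating, and using (1) with $\gamma_1>\frac12$, gives
$$\|M_j\|\le C\|u\|\sum_{i=0}^j2^{(j-i)/2}d_{2^i}\le C\|u\|d_{2^j}.$$
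The supremum over $l\ge 0$ is at most $\sum_{j:\,2^j\ge K}2^{1-j}M_j$. By (1) with $\gamma_2<1$, this sum has norm at most $C\|u\|d_K/K$.

(b) The variables $U_j=F(Y_j)$ are uniform, and $\{U_j<F(x)\}\subset\{Y_j\le x\}\subset\{U_j\le F(x)\}$. Put $e_q=\exp(2\pi\mathrm iqF)$. For $q\ge1$ the variables $e_q(Y)$ are centred and orthonormal, so Bessel's inequality gives $\sum_q|a(e_q)|^2\le r!$. By Erdős–Turán, then (3), then Cauchy–Schwarz,
$$\|A_l\|\le C+C\sum_{q=1}^l\frac{\|S_l(e_q)\|}{q}\le C+Cd_l\sum_{q=1}^l\frac{|a(e_q)|+l^{-\delta}}{q}\le Cd_l.$$

(c) Now $\Xi$ is Gaussian. Since $\rho$ is eventually positive, (2) gives $\|\Xi_{k+l}-\Xi_k\|\sim d_l$. So the increment variances of $\Xi_{\lfloor ms\rfloor}/d_m$ converge to those of $B$, and hence so do its finite-dimensional laws. By (3), the finite-dimensional laws of $S_{\lfloor ms\rfloor}(u)/d_m$ converge to those of $a(u)B$.

By (1) and (3), $\|S_k-S_l\|/d_m\le c\,|(k-l)/m|^{\gamma_1}$ for $|k|,|l|\le Mm+1$, with $c$ independent of $m$. The polygonal interpolations are therefore tight by Kolmogorov's criterion. They differ from the step processes by $O(1/d_m)$, because $u$ is bounded. ∎

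## 4. The Wilcoxon process is a tent plus a partial sum

Let $Y'$ be an independent copy of $Y$. Then
$$\Delta=P(0<Y'-Y\le h)=\tfrac12P(|Y'-Y|\le h)=E[F(Y)-F(Y-h)].$$
This is positive, since some interval of length $h$ has positive mass. If $F$ has a density $f\in L^2$, then $Y'-Y$ has the continuous density $x\mapsto\int f(y)f(y+x)\,dy$. In that case
$$\Delta/h\to\beta=\int f^2\,dx\qquad(h\to0).\tag{4}$$

Almost surely the observations have no ties. Indeed, $|\rho(k)|<1$ for $k\neq0$, since otherwise $|\rho(jk)|=1$ for all $j$. So for $i\ne j$ the law of $(Y_i,Y_j)$ is absolutely continuous with respect to that of $(Y,Y')$, and $Y'-Y$ has no atoms.

By stationarity we may shift the index of the noise and write
$$X_{k_0+l}=\mu+Y_l+h1_{\{l>0\}},\qquad -k_0<l\le n-k_0.$$
For $-k_0\le l\le n-k_0$ put
$$V(l)=\frac{W_{k_0+l}-W_{k_0}}n,\qquad N(l)=V(l)+\Delta T_t(l).$$
Finally let $u_0=\frac12-F$ and
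$$u_+(y)=u_0(y)-t\,[F(y+h)-F(y)],\qquad u_-(y)=u_0(y)+(1-t)[F(y)-F(y-h)].$$

**Lemma 4.** *There is a random variable $\varepsilon_n$ with $\|\varepsilon_n\|\le Cd_n/n$ such that almost surely, for all $-k_0\le l\le n-k_0$,*
$$|N(l)-S_l(u_\pm)|\le|l|\,\varepsilon_n,$$
*where $\pm$ is the sign of $l$.*

*Proof.* Let $R_k=\#\{j:X_j\le X_k\}$. Since there are no ties,
$$W_k-W_{k-1}=\sum_{j\ne k}\Big(\frac12-1_{\{X_j\le X_k\}}\Big)=\frac{n+1}2-R_k.$$
Let $A'$ and $A''$ be the suprema of Lemma 3(b) for the blocks $(Y_j)_{-k_0<j\le0}$ and $(Y_j)_{0<j\le n-k_0}$. Counting the two blocks separately shows that $R_{k_0+l}$ is within $A'+A''$ of
$$\begin{cases}k_0F(Y_l+h)+(n-k_0)F(Y_l),&l>0,\\ k_0F(Y_l)+(n-k_0)F(Y_l-h),&l\le0.\end{cases}$$
Put $\varepsilon_n=(\frac12+A'+A'')/n$. Then $V(l)-V(l-1)$ is within $\varepsilon_n$ of $u_+(Y_l)$ for $l>0$, and of $u_-(Y_l)$ for $l\le0$. Sum these increments outward from $V(0)=0$, using $Eu_+(Y)=-t\Delta$ and $Eu_-(Y)=(1-t)\Delta$. This gives the inequality. Lemma 3(b) and (1) give $\|\varepsilon_n\|\le Cd_n/n$. ∎

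We record two consequences. First, for $1\le K\le n$ we have $d_n/n\le Cd_K/K$ by (1). Since $|u_\pm|\le\frac12$, Lemmas 3(a) and 4 give
$$\|\eta_K\|\le C\frac{d_K}K,\qquad\text{where }\ \eta_K=\max_l\frac{|N(l)|}{|l|\vee K}.\tag{5}$$

Second, put $\theta=t(1-t)\Delta$, so that
$$\theta|l|\le\Delta T_t(l)\le\theta n=\Delta T_t(-k_0)$$
on the whole range of $l$. Since $W_0=0$, we have $(W_{k_0+l}+W_{k_0})/n=V(l)-2V(-k_0)$. Hence
$$\frac{W_{k_0+l}^2-W_{k_0}^2}{n^2}=\big[N(l)-\Delta T_t(l)\big]\,\big[2\theta n-\Delta T_t(l)+N(l)-2N(-k_0)\big].\tag{6}$$

## 5. Proof of Theorem 1

We may assume $K\le n$. Suppose that $\eta_K<\theta/3$ and $|l|\ge K$. The first bracket in (6) is at most $|l|(\eta_K-\theta)<0$. The second is at least $n(\theta-3\eta_K)>0$. Thus $|W_{k_0+l}|<|W_{k_0}|$, and $k_0+l\ne\hat k$. By Markov's inequality and (5),
$$P(|\hat k-k_0|\ge K)\le P(\eta_K\ge\theta/3)\le C\Big(\frac{d_K}{\theta K}\Big)^2.$$

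Now let $k_0=\lfloor n\tau\rfloor$. For fixed $h$, $\theta$ has a positive limit. Since $d_K/K\to0$ as $K\to\infty$, we get $\hat k-k_0=O_P(1)$.

If $h\to0$ and $f\in L^2$, take any $m\to\infty$ with $d_m/m=O(h)$, and put $K=\lceil Mm\rceil$. Then $d_K/K\sim M^{H-1}d_m/m$. By (4), the upper limit of the bound as $n\to\infty$ is $O(M^{2H-2})$, which tends to $0$ as $M\to\infty$. So
$$\hat k-k_0=O_P(m).\tag{7}$$
This applies both to $m=g^-(1/h)$ and to the $m$ of Theorem 2. ∎

## 6. Proof of Theorem 2

**The process.** We have $m=o(n)$. Otherwise (1) would give $d_m/m=O(d_n/n)=o(h)$ along a subsequence, contrary to $mh/d_m\to\kappa$.

Let $|s|\le M$, $l=\lfloor ms\rfloor$ and $K=\lceil Mm\rceil$, so that $|l|\le K=o(n)$. We divide the first bracket in (6) by $d_m$ and the second by $nh$. Their product is then $Q_n(s)$.

For the first bracket, note that $\|u_\pm-u_0\|^2\le E|F(Y\pm h)-F(Y)|=\Delta\to0$. Also $Kd_n/n=o(mh)=o(d_m)$. Lemma 4, together with Lemma 3(a) applied to $u_\pm-u_0$, therefore gives
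$$\Big\|\max_{|l|\le K}|N(l)-S_l(u_0)|\Big\|\le C\frac{Kd_n}n+C\sqrt\Delta\,d_K=o(d_m).$$
By Fubini's theorem, $a(u_0)=E[(1-F(Y))\xi]=\int J_1\,dF=\alpha$. So $N(l)/d_m\Rightarrow\alpha B(s)$ by Lemma 3(c). By (4), uniformly in $s$,
$$\frac{\Delta T_t(l)}{d_m}=\frac\Delta h\cdot\frac{mh}{d_m}\cdot T_t(l/m)\to\kappa\beta\,T_\tau(s).$$
Hence the first bracket divided by $d_m$ converges in law to $Z$.

In the second bracket, $\Delta T_t(l)\le\Delta K=o(nh)$. By (5),
$$|N(l)-2N(-k_0)|\le3n\eta_n=O_P(d_n)=o_P(nh).$$
So this bracket divided by $nh$ converges to $2\tau(1-\tau)\beta$, uniformly in probability. Slutsky's lemma now gives $Q_n\Rightarrow2\tau(1-\tau)\beta Z$.

**The maximizer.** By self-similarity and $H<1$, we have $\sum_{j\ge0}2^{-j}E\max_{|s|\le2^j}|B(s)|<\infty$. Thus $B(s)=o(|s|)$ almost surely as $|s|\to\infty$, and $Z$ attains its maximum. If $\alpha\ne0$, the maximizer $\hat s$ is unique by the uniqueness of Gaussian maxima. If $\alpha=0$, the only maximizer is $0$.

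Put $\hat s_n=(\hat k-k_0)/m$ and $I=[-M,M]$, and let $A\subset\mathbb R$ be closed. If $\hat s_n\in A\cap I$, then $\sup_{A\cap I}Q_n\ge\sup_IQ_n$. Both suprema are continuous functionals at continuous paths, so the portmanteau theorem gives
$$\limsup_nP(\hat s_n\in A\cap I)\le P\Big(\sup_{A\cap I}Z\ge\sup_IZ\Big)\le P(\hat s\in A)+P(|\hat s|>M).$$
The sequence $\hat s_n$ is tight by (7). Letting $M\to\infty$ gives $\limsup_nP(\hat s_n\in A)\le P(\hat s\in A)$ for every closed $A$. Hence $\hat s_n\Rightarrow\hat s$. ∎

## 7. Complement: higher Hermite rank

This section is not needed for the results above.

**Corollary 5.** *For $h>0$, Theorem 2 holds for every $r\geq 1$, with $\alpha=\frac1{r!}\int J_r\,dF$ and with $B$ the standard two-sided Hermite process of order $r$ and index $H$.*

*Proof.* We used $r=1$ only to find the finite-dimensional limits of $\Xi$ and to show that the maximizer is unique.

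By the theorem of Dobrushin–Major [9] and Taqqu [19], the finite-dimensional laws of $r!\,\Xi_{\lfloor ms\rfloor}/d_m$ converge to those of $B$. The two-sided form follows from the one-sided form by stationarity. The process $B$ is continuous and $H$-self-similar, has stationary increments, and has integrable maxima on compact intervals.

For uniqueness we differentiate the maximum with respect to the drift; compare Pimentel [17]. For $\lambda>0$ and $x\in\mathbb R$ put
$$\phi(\lambda,x)=\max_s\{\alpha B(s)-\lambda T_\tau(s-x)\}.$$
This function is convex in $\lambda$ and Lipschitz in $x$, so it is differentiable almost everywhere in each variable separately. By self-similarity, the probability that $\partial_\lambda\phi(\lambda,0)$ exists does not depend on $\lambda$. By stationarity of increments, the probability that $\partial_x\phi(\lambda,x)$ exists does not depend on $x$. By Fubini's theorem both probabilities equal $1$.

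So almost surely both derivatives exist at $(\kappa\beta,0)$. For any maximizer $s$ of $Z$, the function $(\lambda,x)\mapsto\alpha B(s)-\lambda T_\tau(s-x)$ touches $\phi$ from below at that point. Hence $\partial_\lambda\phi=-T_\tau(s)$ there, and, if $s\ne0$, also $\partial_x\phi=\kappa\beta\,T_\tau'(s)$. These two numbers determine $s$. ∎
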